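\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{qu}{Question}
\def\N{\mathbb{N}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Highly connected subgraphs with few colours]{Short proofs for highly connected subgraphs with few colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Morris and Prince proved that every $r$-colouring of $E(K_n)$, with $r \ge 3$ and $n$ not too small, contains a $k$-connected subgraph which uses at most two colours and has at least $\frac{4n}{r+1} - 5kr(r+2k+1)$ vertices, and that the main term is sharp when $r+1$ is a power of $2$. We give a short, self-contained proof, which reduces the error term to $4r(k-1)$. We also give a short proof of their theorem on $k$-connected subgraphs using $s$ out of $2s+1$ colours.
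\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them. Let $m(n,r,s,k)$ be the largest $m$ such that every $r$-colouring of $E(K_n)$ contains a $k$-connected subgraph with at least $m$ vertices and at most $s$ colours. Bollob\'as asked for the value of this function. Liu, Morris and Prince studied it for $s = 1$ in~\cite{LMP1}, and for $s \ge 2$ in~\cite{LMP2}. Our main purpose is to give a simple proof of their theorem on the case $s = 2$, in the following stronger form.

\begin{thm}\label{two}
Let $n,r,k \in \N$, with $r \ge 3$ and $n \ge 4kr^2$. Then
$$m(n,r,2,k) \; \ge \; \frac{4n}{r+1} \: - \: 4r(k-1).$$
If $r+1$ is a power of $2$, then also $m(n,r,2,k) \le \frac{4n}{r+1} + 4$.
\end{thm}

Theorem~1 of~\cite{LMP2} is this statement with the hypothesis $n \ge 16kr^2 + 4kr$ and the error term $5kr(r+2k+1)$. (We refer throughout to the arXiv version; the journal version has $17$ in place of $5$.) Liu and Person~\cite{LP} later studied the range $k = o(n)$ using the regularity lemma. As our error term is linear in $k$, for fixed $r$ it gives the lower bound $\frac{4n}{r+1} - o(n)$ in the whole of that range. For larger values of $s$, see Alon, Buci\'c, Christoph and Krivelevich~\cite{ABCK}.

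The proof in~\cite{LMP2} takes a largest monochromatic $k$-connected subgraph and extends it using a second colour. Most of the work goes into showing that this subgraph may be assumed to have nearly $\frac{2n}{r+1}$ vertices. That step needs Mader's theorem~\cite{Mader}, the main lemma of~\cite{LMP1} (a Tur\'an-type bound for unbalanced bipartite graphs, which is a rational function of the two part sizes), and the analysis of a perturbed quadratic inequality.

We do without that step, and without the Tur\'an-type bound. The reason this is possible is that the monochromatic components of the extremal colouring are essentially \emph{balanced} complete bipartite graphs. One can therefore forget the part sizes, and use only that a bipartite graph on $h$ vertices has at most $h^2/4$ edges. Together with Mader's argument this gives a linear inequality. A second linear inequality comes from an idea which we keep from~\cite{LMP2}: almost every vertex outside the monochromatic subgraph is attached to it in two colours. A weighted sum of the two is the theorem.

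The longest proof in~\cite{LMP2} is that of its Theorem~4, on the case $r = 2s+1$. We shall also give a short proof of that result, independent of the proof of Theorem~\ref{two}.

\begin{thm}\label{odd}
Let $n,s,k \in \N$, with $s \ge 2$ and $n \ge 100N^2k$, where $N = \binom{2s+1}{s}$. Then
$$\left(1 - \frac{1}{N}\right)n \: - \: \frac{3N(k-1)}{2} \; \le \; m(n,2s+1,s,k) \; \le \; \left(1 - \frac{1}{N}\right)n \: + \: 1.$$
\end{thm}

In~\cite{LMP2} this is proved for $n \ge 100N^2k^2$, with error term $2Nk$, by a stability lemma and an analysis of five ways in which large $k$-connected subgraphs can overlap. We compare cuts instead, and never have to construct a $k$-connected subgraph. For $k = 1$, a short argument with cuts was found by Mathew and appears in a paper of Manas~\cite[Theorem~4.1]{Manas}. It shows that one side of each cut can be chosen so that the chosen sides are disjoint. We prove an approximate form of this statement for every $k$.

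Section~\ref{tools} contains the two lemmas that we need. We prove Theorem~\ref{two} in Section~\ref{sec:two} and Theorem~\ref{odd} in Section~\ref{sec:odd}, and close with two questions in Section~\ref{probs}. The proofs assume no results from elsewhere.

\section{Tools}\label{tools}

Throughout, $\ell = k - 1$, $V = V(K_n)$, and $|G|$ and $e(G)$ denote the numbers of vertices and edges of a graph $G$. The following is immediate from the definition.

\begin{obs}\label{add}
A $k$-connected graph remains $k$-connected if we add a new vertex with at least $k$ neighbours in it.
\end{obs}

The only lemma needed for the lower bound in Theorem~\ref{two} is the next one. Its proof is the textbook proof of Mader's theorem (see~\cite[Theorem~1.4.3]{Diestel}), with the bound $h^2/4$ added.

\begin{lemma}\label{mader}
Let $G$ be a bipartite graph with $e(G)/|G| \ge d \ge 2k$. Then $G$ has a $k$-connected subgraph on at least $4d - 2\ell$ vertices.
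\end{lemma}

\begin{proof}
Call a subgraph $H$ \emph{dense} if $|H| > 2\ell$ and $e(H) \ge d(|H| - \ell)$. The graph $G$ itself is dense. A dense subgraph $H$ on $h$ vertices satisfies
$$4d(h - \ell) \; \le \; 4e(H) \; \le \; h^2 \; \le \; (h + 2\ell)(h - \ell),$$
so $h \ge 4d - 2\ell > 6k$.

Let $H$ be a dense subgraph with as few vertices as possible. All its degrees exceed $d$, since deleting a vertex of degree at most $d$ would leave a dense subgraph. If $H$ is not $k$-connected, then it is the union of two smaller induced subgraphs $H_1$ and $H_2$ sharing at most $\ell$ vertices. Each contains some vertex together with all its neighbours in $H$, and so has more than $2\ell$ vertices. Neither is dense, so
$$e(H) \; < \; d\big(|H_1| + |H_2| - 2\ell\big) \; \le \; d\big(|H| - \ell\big),$$
a contradiction.
\end{proof}

The second lemma will be used only for Theorem~\ref{odd}. Similar peeling arguments appear in \cite[Lemma~8]{LMP2} and~\cite{LWX}.

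\begin{lemma}\label{cut}
Let $k \le t \le n/3$, and let $G$ be a graph on $n$ vertices with no $k$-connected subgraph on more than $n - t$ vertices. Then $V(G)$ has a partition $X \cup Y$ such that $|X| \ge t$, $|Y| > n/3$, and each vertex of $X$ has at most $\ell$ neighbours in $Y$.
\end{lemma}

\begin{proof}
Start with $X = \emptyset$ and $Y = V(G)$. As long as $|X| < t$, the graph $G[Y]$ can be disconnected by deleting at most $\ell$ vertices. Move a smallest of the resulting components from $Y$ to $X$. The moved vertices have at most $\ell$ neighbours in what remains of $Y$. The last step moves at most half of $Y$, so at the end $|Y| > (n-t)/2 \ge n/3$.
\end{proof}

\section{The case $s = 2$}\label{sec:two}

The upper bound comes from a construction of~\cite{LMP2}.

\begin{lemma}\label{upper2}
If $r + 1 = 2^p$, then $m(n,r,2,k) \le 4\lceil n/(r+1) \rceil$.
\end{lemma}

\begin{proof}
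Divide $V$ as evenly as possible into sets $V_x$, $x \in \mathbb{F}_2^p$, and use the non-zero vectors as colours. For $x \ne y$, give colour $x + y$ to the edges between $V_x$ and $V_y$. Colour the other edges in any way. The indices of the parts met by a connected subgraph with colours $i$ and $j$ lie in one coset of the span of $i$ and $j$, so there are at most four of them.
\end{proof}

The lower bound is easiest to see when $k = 1$. Let $M$ be the largest order of a connected subgraph with at most two colours. Let $A$ be the vertex set of a largest monochromatic component, and put $a = |A|$ and $b = n - a$. The $ab$ edges leaving $A$ use at most $r-1$ colours. Those of any one colour form a bipartite graph on at most $M$ vertices whose components have order at most $a$, so they number at most $aM/4$. Moreover, each vertex outside $A$ sends at least two colours to $A$, or it would be the centre of a monochromatic star on $a+1$ vertices, while each colour is sent by at most $M - a$ vertices. Hence
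$$b \; \le \; \frac{(r-1)M}{4} \qquad \text{and} \qquad 2b \; \le \; (r-1)(M - a).$$
Adding $r-3$ times the first inequality to the second gives $n \le (r+1)M/4$. For general $k$ we prove the same two inequalities, with small error terms.

\begin{proof}[Proof of Theorem~\ref{two}]
By Lemma~\ref{upper2}, only the lower bound remains. Fix an $r$-colouring of $E(K_n)$, and let $M$ be the largest order of a $k$-connected subgraph with at most two colours. Let $A$ be the vertex set of a largest monochromatic $k$-connected subgraph, say of colour $1$. Put $B = V \setminus A$, $a = |A|$ and $b = |B|$.

Some colour has at least $n(n-1)/(4r)$ edges across a balanced bipartition of $V$. So Lemma~\ref{mader}, with $d = (n-1)/(4r) \ge 2k$, shows that $A$ exists and that $a + 2\ell \ge (n-1)/r$. As $n \ge 4kr^2$, it follows that
\begin{equation}\label{size}
a > 3kr \qquad \text{and} \qquad b \le r(a + 2\ell).
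\end{equation}

For each colour $j$, let $B_j$ be the set of vertices of $B$ which send at least $k$ edges of colour $j$ to $A$. By Observation~\ref{add}, $B_1$ is empty and
\begin{equation}\label{extend}
a + |B_j| \le M \qquad \text{for } 2 \le j \le r.
\end{equation}

\medskip
\noindent\emph{Counting edges.} Let $F_j$ be the bipartite graph of colour $j$ with parts $A$ and $B_j$. We have $e(F_j)/|F_j| \le (a + 2\ell)/4$. Otherwise this ratio would exceed $2k$, by~\eqref{size}, and Lemma~\ref{mader} would give a monochromatic $k$-connected subgraph on more than $a$ vertices. For each vertex of $B$, all but at most $r\ell$ of its edges to $A$ lie in $F_2 \cup \dots \cup F_r$. Thus, by~\eqref{extend},
$$b(a - r\ell) \; \le \; (r-1)\,\frac{(a + 2\ell)M}{4}.$$
Add $b(r+2)\ell$ to both sides, divide by $a + 2\ell$ and use~\eqref{size}, to get
\begin{equation}\label{first}
b \; \le \; \frac{(r-1)M}{4} \: + \: r(r+2)\ell.
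\end{equation}

\medskip
\noindent\emph{Counting colours.} Since $a > r\ell$, every vertex of $B$ lies in some $B_j$. We claim that, for each $j$, at most $r\ell$ vertices lie in $B_j$ alone. Suppose that $C$ is a set of $r\ell + 1$ such vertices, and let $D$ be the set of vertices of $A$ which send at most $\ell$ edges of colour $j$ to $C$. Consider the edges between $A$ and $C$ whose colour is not $j$. Each vertex of $C$ meets at most $(r-1)\ell$ of them, and each vertex of $D$ meets more than $(r-1)\ell$, so $|D| < |C|$.

In colour $j$, every vertex of $A \setminus D$ has at least $k$ neighbours in $C$, and any two vertices of $C$ have at least $a - r\ell - 2(r-1)\ell \ge k$ common neighbours in $A \setminus D$. Hence $(A \setminus D) \cup C$ remains connected in colour $j$ after the deletion of any $\ell$ or fewer vertices. This set is larger than $A$, a contradiction.

By the claim and~\eqref{extend},
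\begin{equation}\label{second}
2b \: - \: (r-1)r\ell \; \le \; \sum_{j=2}^r |B_j| \; \le \; (r-1)(M - a).
\end{equation}

\medskip
Finally, add $r - 3$ times~\eqref{first} to~\eqref{second}. Since $a + b = n$, the result is
$$(r-1)n \; \le \; \frac{(r^2-1)M}{4} \: + \: (r^2 - 7)r\ell,$$
and so $M \ge \frac{4n}{r+1} - 4r\ell$.
\end{proof}

\section{The case $r = 2s+1$}\label{sec:odd}

In this section $s \ge 2$, $r = 2s+1$, and $\cS$ is the family of all $s$-subsets of $[r]$, so that $|\cS| = N \ge 10$. The construction is again from~\cite{LMP2}.

\begin{lemma}\label{upperodd}
We have $m(n,2s+1,s,k) \le n - \lfloor n/N \rfloor$.
\end{lemma}

\begin{proof}
Divide $V$ as evenly as possible into sets $V_S$, $S \in \cS$. Give each edge between $V_S$ and $V_T$ (where possibly $S = T$) a colour outside $S \cup T$. Then no edge with a colour in $S$ meets $V_S$.
\end{proof}

For the lower bound we take one cut for each $S \in \cS$, and show that the small sides of these cuts are almost disjoint.

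\begin{proof}[Proof of Theorem~\ref{odd}]
By Lemma~\ref{upperodd}, only the lower bound remains. Fix an $r$-colouring of $E(K_n)$, let $M$ be the largest order of a $k$-connected subgraph with at most $s$ colours, and put $t = \min\{n - M, n/3\}$. Suppose that $M$ is smaller than the stated bound. Since $n \ge 100N^2k$, we then have
\begin{equation}\label{tbig}
t \; > \; \frac{n}{N} + \frac{3N\ell}{2} \; \ge \; 1000k.
\end{equation}
For each $S \in \cS$, apply Lemma~\ref{cut} to the graph of the edges with colours in $S$. Call the resulting sets $X_S$ and $Y_S$ the \emph{sides} of $S$. Each side has at least $t$ vertices.

Say that $S$ \emph{separates} two sets $P$ and $Q$ if they lie in opposite sides of $S$. In that case at most $\ell \max\{|P|,|Q|\}$ of the $|P||Q|$ edges between them have colours in $S$. Consequently:
\begin{itemize}
\item[$(*)$] if $S \cup T \cup U = [r]$, and each of $S,T,U \in \cS$ separates $P$ and $Q$, then $\min\{|P|,|Q|\} \le 3\ell$.
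\end{itemize}

\begin{claim}\label{side}
Each $T \in \cS$ has a side $Z_T$ such that every $W \in \cS$ disjoint from $T$ has a side meeting $Z_T$ in at most $12\ell$ vertices.
\end{claim}

Suppose that $X_T$ fails because of $W$, and $Y_T$ fails because of $W'$ (possibly $W = W'$). Of the $s + 1 \ge 3$ members of $\cS$ disjoint from $T$, choose three, including $W$ and $W'$. Label each vertex with the point of the cube $\{0,1\}^3$ that records its sides for these three sets. Let $\cX$ be the set of labels carried by more than $3\ell$ vertices of $X_T$, and define $\cY$ likewise for $Y_T$. A side corresponds to a face of the cube, which has four points, so the choice of $W$ and $W'$ gives $|\cX|, |\cY| \ge 2$. Any two of our three sets have union $[r] \setminus T$. So, by $(*)$, a point of $\cX$ and a point of $\cY$ differ in at most one coordinate.

Take distinct $x, x' \in \cX$. Every point of $\cY$ is equal or adjacent to each of them. So either $x$ and $x'$ are adjacent and $\cY = \{x,x'\}$, or they are opposite corners of a face and $\cY$ consists of its other two corners. In particular $|\cY| = 2$, and by symmetry $|\cX| = 2$. Thus $\cX \cup \cY$ lies in one face. The side corresponding to the opposite face then has at most $4 \cdot 6\ell < t$ vertices. This contradiction proves Claim~\ref{side}.

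\begin{claim}\label{disjoint}
If $S, T \in \cS$ are distinct, then $|Z_S \cap Z_T| \le 15\ell$.
\end{claim}

We may assume that $|Z_S| \le |Z_T|$. Choose $i \in S \setminus T$ and put $W = [r] \setminus (T \cup \{i\})$, so that $S \cup T \cup W = [r]$. By Claim~\ref{side}, $W$ has a side $Z$ with $|Z \cap Z_T| \le 12\ell$. Both $T$ and $W$ separate $P = Z_T \setminus Z$ and $Q = Z \setminus Z_T$.

If the claim fails, then $|P \cap Z_S| > 3\ell$, so $|Q \setminus Z_S| \le 3\ell$ by $(*)$. Hence $|Q \cap Z_S| \ge t - 15\ell > 3\ell$, so $|P \setminus Z_S| \le 3\ell$, again by $(*)$. But now
$$|Z_S| \; \ge \; |P| + |Q| - 6\ell \; \ge \; |Z_T| + t - 30\ell \; > \; |Z_T|.$$
This contradiction proves Claim~\ref{disjoint}.

\medskip
It remains to improve the constant $15$ to $3$. By Claim~\ref{disjoint} and inclusion-exclusion, $\sum_S |Z_S| \le n + 15\ell\binom{N}{2} < 11n/10$. Each term exceeds $n/N$, so each is less than $n/10 + n/N \le n/5$. Since $|Y_S| > n/3$, it follows that $Z_S = X_S$ for every $S$.

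Given distinct $S,T \in \cS$, choose $U \in \cS$ with $S \cup T \cup U = [r]$; necessarily $U \ne S,T$. A vertex of $X_S \cap X_T \cap X_U$ would send at most $3\ell$ edges to $Y_S \cap Y_T \cap Y_U$, a set of more than $2n/5$ vertices, so there is no such vertex. Therefore each of $S$, $T$ and $U$ separates $X_S \cap X_T$ and $X_U \setminus (X_S \cup X_T)$. The latter set has at least $t - 30\ell > 3\ell$ vertices by Claim~\ref{disjoint}, so $(*)$ gives $|X_S \cap X_T| \le 3\ell$. Thus
$$Nt \; \le \; \sum_{S \in \cS} |X_S| \; \le \; n + 3\ell\binom{N}{2},$$
which contradicts~\eqref{tbig}.
\end{proof}

\section{Further Problems}\label{probs}

An error term linear in $k$ cannot be avoided in Theorem~\ref{two}, since $m(n,3,2,k) = n - k + 1$ for large $n$ by \cite[Theorem~2]{LMP2}. We do not know whether the factor $r$ is needed.

\begin{qu}
Is there an absolute constant $c$ such that $m(n,r,2,k) \ge \frac{4n}{r+1} - ck$ whenever $r \ge 3$ and $n$ is sufficiently large?
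\end{qu}

The factor $N$ in the error term of Theorem~\ref{odd} comes from summing over all pairs of cuts, which may well be wasteful.

\begin{qu}
Can the error term in Theorem~\ref{odd} be replaced by $O(sk)$?
\end{qu}

\end{document}
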